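# The Aubry set of eikonal Hamilton–Jacobi equations on networks without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pozza proved a comparison principle for eikonal equations on finite networks with strictly quasiconvex Hamiltonians, in which an Aubry set acts as the boundary. We extend this theorem to all continuous coercive Hamiltonians, and we determine exactly the closed sets outside which comparison holds on every subdomain. The criterion is that no cycle has zero action and that certain level sets of a min–max product of Godunov fluxes have measure zero. We compute the new Aubry set for quasiconvex and for multi-well Hamiltonians, and we prove a max–min Hopf–Lax formula.

## 1. Introduction

### 1.1. Setting

We use the framework of [SS, P]. The network $\Gamma$ is a connected union of finitely many arcs $\gamma:[0,1]\to\Gamma$ that meet only at their endpoints, the vertices. Loops and multiple arcs are allowed. The inverse $\tilde\gamma(s)=\gamma(1-s)$ of an arc is also an arc. Let $d$ be the path metric for which the arcs have unit speed.

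Each arc carries a Hamiltonian $H_\gamma:[0,1]\times\mathbb R\to\mathbb R$, with $H_{\tilde\gamma}(s,p)=H_\gamma(1-s,-p)$. Our only standing assumption is:

**(H)** Each $H_\gamma$ is continuous, and $H_\gamma(s,p)\to+\infty$ as $|p|\to\infty$, uniformly in $s$.

We study the equations $H_\gamma(s,(u\circ\gamma)')=a$ on an open set $\Omega\subset\Gamma$. A *subsolution* is a continuous function that is a viscosity subsolution inside the arcs. A *supersolution* is a real-valued lower semicontinuous function $v$ that is a viscosity supersolution inside the arcs and satisfies the following condition. For each vertex $x\in\Omega$ there is an arc with $\gamma(1)=x$ such that

**(SC)** $H_\gamma(1,\varphi'(1))\ge a$ whenever $\varphi\in C^1$ and $v\circ\gamma-\varphi$ has a local minimum at $1$ relative to $[0,1]$.

The *critical value* $c$ is the infimum of the levels $a$ admitting a subsolution on $\Gamma$. It is the only level admitting a solution on $\Gamma$ (Proposition 9).

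**Definition.** A closed set $K\subset\Gamma$ is a *comparison set* at level $a$ if the following holds for every open $\Omega\subset\Gamma\setminus K$. If $w\in C(\overline\Omega)$ is a subsolution in $\Omega$, $v$ is lower semicontinuous on $\overline\Omega$ and a supersolution in $\Omega$, and $w\le v$ on $\partial\Omega$, then $w\le v$ in $\Omega$.

### 1.2. Previous results

Siconolfi and Sorrentino [SS] introduced the Aubry set of a network and proved that it is a uniqueness set. They assumed strict quasiconvexity in $p$, and that $\min_pH_\gamma(s,p)$ is constant on every arc on which it reaches $c$.

Pozza [P] removed the second assumption. His Aubry set $\mathcal A_\Gamma$ consists of the simple closed curves of zero action and the points where $\min_pH_\gamma=c$. His main theorem [P, Theorem 5.3] concerns a closed set $\Gamma'\supset\mathcal A_\Gamma$, a critical subsolution $w$ on $\Gamma$, and a continuous critical supersolution $v$ off $\Gamma'$. It states that $w\le v$ on $\Gamma'$ implies $w\le v$ on $\Gamma$. He also proves comparison for $a>c$ and a Hopf–Lax formula. To my knowledge these are the strongest results for finite networks. The preprint [I] goes in a different direction, to infinite networks.

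Without convexity, comparison on junctions and networks is known when the equation is strictly increasing in the unknown [LS, PS], which is not the case here. For nonconvex equations in $\mathbb R^n$, [S, MS] construct an intrinsic metric by an inf–sup formula, and [MS] applies it to Dirichlet problems and comparison. Nonconvex Mather measures are constructed in [CGT]. I know of no earlier nonconvex version of Pozza's theorem, nor of a criterion like Theorem 1 below, even on an interval.

### 1.3. Sources, null cycles and the Aubry set

When working on one arc we drop $\gamma$ from the notation. Put $H(s,\pm\infty)=+\infty$. For $p,q\in\overline{\mathbb R}=[-\infty,+\infty]$, the *Godunov flux* is
$$G_s(p,q)=\min_{[p,q]}H(s,\cdot)\quad\text{if }p\le q,\qquad G_s(p,q)=\max_{[q,p]}H(s,\cdot)\quad\text{if }p\ge q .$$
For $0\le s\le t\le1$ define the *kernel*
$$h_{s,t}(p,q)=\lim_{n\to\infty}\ \min_{p_1,\dots,p_n}\ \max_{0\le i\le n}G_{s+i(t-s)/n}(p_i,p_{i+1}),\qquad p_0=p,\ p_{n+1}=q. \tag{1}$$
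Section 2 shows that the limit exists and is continuous.

Fix $a\ge c$. A *base point* $z=(m,r)$ is either a point of $(0,1)\times\mathbb R$ or the point $z_*=(1,+\infty)$. For $0<s<m<t<1$ set
$$\Lambda_z(s)=\{p\in\mathbb R:h_{s,m}(p,r)=a\},\qquad \Lambda_z(t)=\{q\in\mathbb R:h_{m,t}(r,q)=a\}.$$
These are closed intervals, possibly empty or unbounded. Let $I(z)\subset[0,1]$ be the largest closed interval containing $m$ on which $\Lambda_z$ has length zero almost everywhere. It may be the single point $m$.

A **source** is a set $\gamma(I(z))$ where either $z\ne z_*$ and $I(z)\subset(0,1)$, or $z=z_*$ and $0\notin I(z_*)$.

The *action* of the arc $\gamma$ is $\int_0^1\sigma_\gamma$, where
$$\sigma_\gamma(s)=\max\{p:h_{s,1}(p,+\infty)\le a\}.$$
A *cycle* is a closed walk of one or more arcs with distinct terminal vertices; $(\gamma,\tilde\gamma)$ is allowed. A **null cycle** is a cycle of total action zero. We identify it with its support.

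Let $\mathcal S_a$ be the closure of the family of sources in the Hausdorff metric. The **Aubry set** $\mathcal A_a$ is the closure of the union of the null cycles and the inclusion-minimal members of $\mathcal S_a$. Finally, $\mathcal E_a$ is the closed set of points every neighbourhood of which contains a source.

### 1.4. New results

**Theorem 1.** *Assume (H). Let $a\ge c$, let $K$ be closed, and put $U=\Gamma\setminus K$. The following are equivalent.*

1. *$K$ is a comparison set at level $a$.*
2. *$K$ meets every source and every null cycle.*
3. *$K$ meets every null cycle, and for every arc the sets*
$$N_\gamma(U)=\{(s,p,t,q):0<s<t<1,\ \gamma([s,t])\subset U,\ h_{s,t}(p,q)=a\}\subset\mathbb R^4,$$
$$N^*_\gamma(U)=\{(s,p):0<s<1,\ \gamma([s,1])\subset U,\ h_{s,1}(p,+\infty)=a\}\subset\mathbb R^2$$
*have Lebesgue measure zero.*

**Theorem 2.** *Assume (H), and let $a\ge c$.*

*(a) $\mathcal A_a$ is a comparison set. In particular, let $\Gamma'\supset\mathcal A_a$ be closed, let $w\in C(\Gamma)$ be a subsolution off $\Gamma'$, and let $v$ be lower semicontinuous on $\Gamma$ and a supersolution off $\Gamma'$. If $w\le v$ on $\Gamma'$, then $w\le v$ on $\Gamma$.*

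*(b) $\mathcal A_c\neq\emptyset$, and $\mathcal A_a=\emptyset$ for all but countably many $a>c$.*

*(c) Suppose that, for every $\gamma$ and almost every $s$, the function $H_\gamma(s,\cdot)-a$ changes sign finitely often. Then $\mathcal A_a$ is the union of $\mathcal E_a$ and the null cycles. A closed set is a comparison set if and only if it contains $\mathcal E_a$ and meets every null cycle.*

Part (c) applies to both classes in the next theorem.

**Theorem 3.** *Assume (H), and let $a\ge c$.*

*(a) Suppose each $H_\gamma$ is quasiconvex in $p$, not necessarily strictly. Put $\mu_\gamma(s)=\min_pH_\gamma(s,p)$, and define a measure on $[0,1]$ by $\nu_\gamma(B)=|\{(s,p):s\in B,\ H_\gamma(s,p)=a\}|$. Then*
$$\mathcal E_a=\bigcup_\gamma\gamma\big(\{\mu_\gamma=a\}\cup\operatorname{supp}\nu_\gamma\big).$$
*In the strictly quasiconvex case, $\mathcal A_c=\mathcal A_\Gamma$ and $\mathcal A_a=\emptyset$ for $a>c$.*

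*(b) Suppose $H_\gamma(s,p)=F_\gamma(p)+\Phi_\gamma(s)$, where $F_\gamma$ has finitely many local extrema, with distinct values. Then $\mathcal E_a$ is the closure of the set of points $\gamma(m)$ of the following types, where extrema of $\Phi_\gamma$ need not be strict:*

- *(A) $m\in(0,1)$ is a local maximum point of $\Phi_\gamma$, and $a-\Phi_\gamma(m)$ is a local minimum value of $F_\gamma$;*
- *(B) $m\in(0,1)$ is a local minimum point of $\Phi_\gamma$, and $a-\Phi_\gamma(m)$ is a local maximum value of $F_\gamma$;*
- *(C) $m=1$ is a local maximum point of $\Phi_\gamma$ on $[0,1]$, and $a-\Phi_\gamma(1)=F_\gamma(\pi)=\min_{[\pi,\infty)}F_\gamma$ for a local minimum point $\pi$ of $F_\gamma$.*

For continuous quasiconvex Hamiltonians, coercivity is automatically uniform in $s$. So Theorems 2(a) and 3(a) contain Pozza's comparison theorems. They strengthen the critical one even in his setting, since one point of each null cycle suffices.

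Points of type (B) have no convex analogue, and Section 7.3 shows that they cannot be omitted. Theorem 12 extends the Hopf–Lax formula to assumption (H).

The necessity in Theorem 1 refers to the definition in §1.1, in which subsolutions are local. I do not claim that every source is detected by a subsolution defined on all of $\Gamma$.

**Borrowed ideas.** Composing a monotone function with a Godunov flux through a common value is the "Godunov relaxation" that Forcadel, Imbert and Monneau [FIM] use for boundary conditions. Here it is iterated along an arc. Following the arcs given by (SC) backwards until a cycle closes is the argument of [P]. Related constructions of one-dimensional nonconvex solutions appear in [ATY].

## 2. The kernel

Metrize $\overline{\mathbb R}$ by $|\arctan x-\arctan y|$. Call $F:\overline{\mathbb R}^2\to\overline{\mathbb R}$ a *flux* if it is continuous, nondecreasing in the first variable, nonincreasing in the second, and $F(+\infty,\cdot)=F(\cdot,-\infty)=+\infty$. By (H), each $G_s$ is a flux. The uniform distance between $G_s$ and $G_t$ is at most $\omega(|s-t|)$ for some modulus $\omega$.

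For two fluxes define
$$(F*F')(p,q)=\min_{\rho\in\overline{\mathbb R}}\max\{F(p,\rho),F'(\rho,q)\}.$$
This is a flux, and the operation is associative and monotone. Changing each factor of a finite product by at most $\varepsilon$ changes the product by at most $\varepsilon$, because $\arctan$ commutes with min and max.

The nonincreasing function $F(p,\cdot)$ and the nondecreasing function $F'(\cdot,q)$ agree at some point, by the intermediate value theorem. Consequently, $(F*F')(p,q)$ lies between $F(p,\rho)$ and $F'(\rho,q)$ for every $\rho$, and it equals both for some $\rho$. Choosing $\rho$ between $p$ and $q$ with $H(s,\rho)=G_s(p,q)$ gives $G_s*G_s=G_s$.

To a partition $s=\tau_0\le\dots\le\tau_n=t$ of mesh $\delta$, associate $G_{\tau_0}*\dots*G_{\tau_n}$. Refining the partition changes this product by at most $\omega(\delta)$: replace each new factor by the preceding old one and use $G_\tau*G_\tau=G_\tau$. So the products converge uniformly as $\delta\to0$, and their limit is the flux $h_{s,t}$ in (1).

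Comparing uniform partitions shows that $h$ is continuous in $(s,t,p,q)$. Also $h_{s,s}=G_s$, and $h_{s,t}=h_{s,m}*h_{m,t}$ for $s\le m\le t$. Thus
$$\begin{gathered}h_{s,t}(p,q)\text{ lies between }h_{s,m}(p,\rho)\text{ and }h_{m,t}(\rho,q)\text{ for every }\rho\in\overline{\mathbb R},\\ \text{and equals both for some }\rho\in\overline{\mathbb R}.\end{gathered}\tag{2}$$

For a real level $a$, the compact set $\{h\le a\}$ avoids $p=+\infty$ and $q=-\infty$. Hence there is $R>0$ such that, on every arc,
$$h_{s,t}(p,q)\le a\quad\Longrightarrow\quad p\le R\ \text{ and }\ q\ge-R. \tag{3}$$
In particular, $H(s,p)\le a$ implies $|p|\le R$. So subsolutions are $R$-Lipschitz along arcs.

The kernel of the inverse arc satisfies $\tilde h_{1-t,1-s}(-q,-p)=h_{s,t}(p,q)$. We use this to reflect arguments from left to right.

## 3. Analysis on one arc

Let $J\subset(0,1)$ be an open interval. We write $D^+$ and $D^-$ for the viscosity super- and subdifferentials.

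**Lemma 4.** *Let $w$ be a subsolution and $v$ a Lipschitz supersolution on $J$, and let $s<t$ in $J$. Then*
$$h_{s,t}(p,q)\le a\quad\text{for }p\in D^+w(s),\ q\in D^+w(t),$$
$$h_{s,t}(p,q)\ge a\quad\text{for }p\in D^-v(s),\ q\in D^-v(t).$$
*If $\sup J=1$, the first inequality also holds with $(t,q)=(1,+\infty)$. So does the second, provided $v$ satisfies (SC).*

*Proof.* Consider $w$. If $p\le q$, then $G_s(p,q)\le H(s,p)\le a$. If $p>\rho>q$, the function $w(\tau)-\rho\tau$ is smaller just left of $s$ than at $s$, and smaller just right of $t$ than at $t$. Its maximum over $[s,t]$ is therefore a local maximum in $J$. So $H(\tau,\rho)\le a$ for some $\tau\in[s,t]$. In both cases $G_s(p,q)\le a+o(1)$, uniformly as $t-s\to0$.

Now partition $[s,t]$ finely by differentiability points $\tau_i$ of $w$. Use the chain $p_0=p$, $p_i=w'(\tau_i)$ for $0<i<n$, and $p_n=p_{n+1}=q$. Letting the mesh tend to zero gives $h_{s,t}(p,q)\le a$.

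For $v$, minimizing $v(\tau)-\rho\tau$ gives $G_s(p,q)\ge a-o(1)$ in the same way. A product of fluxes is at least the minimum of its factors along any chain, so $h_{s,t}(p,q)\ge a$.

For the endpoint statement on $w$, use $h_{s,t}(p,+\infty)\le h_{s,t}(p,w'(t))\le a$ and let $t\to1$.

For $v$, let $t$ be a differentiability point and $\rho>v'(t)$. The minimum of $v(\tau)-\rho\tau$ on $[t,1]$ is attained at some $\tau>t$. There $H(\tau,\rho)\ge a$, by (SC) if $\tau=1$. Hence $G_t(v'(t),+\infty)$, and so also $h_{t,1}(v'(t),+\infty)$, is at least $a-o(1)$ as $t\to1$. Apply (2) with intermediate point $(t,v'(t))$. ∎

**Lemma 5.** *Let $u$ be Lipschitz on $J$, and let $D\subset J$ be a set of full measure of differentiability points.*

*If $h_{s,t}(u'(s),u'(t))\le a$ for all $s<t$ in $D$, then $u$ is a subsolution. If the reverse inequality holds, then $u$ is a supersolution. If $\sup J=1$ and $h_{s,1}(u'(s),+\infty)\ge a$ on $D$, then $u$ satisfies (SC).*

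*Proof.* Let $r\in D^+u(m)$. Averaging $u'$ on each side of $m$ gives $s_k\uparrow m$ and $t_k\downarrow m$ in $D$ with $u'(s_k)\ge r-1/k$ and $u'(t_k)\le r+1/k$. Then
$$a\ge h_{s_k,t_k}(r-1/k,r+1/k)\to H(m,r).$$
The supersolution case is symmetric.

If a test function of slope $r$ touches $u$ from below at $1$, there are $s_k\uparrow1$ in $D$ with $u'(s_k)\le r+1/k$. Then $a\le h_{s_k,1}(r+1/k,r)\to H(1,r)$. ∎

For a base point $z=(m,r)$ and $0<s<m<t<1$ define, with $p,q$ ranging over $\mathbb R$,
$$P_z(s)=\sup\{p:h_{s,m}(p,r)\le a\},\qquad Q_z(s)=\inf\{p:h_{s,m}(p,r)\ge a\},$$
$$P_z(t)=\inf\{q:h_{m,t}(r,q)\le a\},\qquad Q_z(t)=\sup\{q:h_{m,t}(r,q)\ge a\}.$$
These are Borel functions of all their arguments, since $h$ is continuous. Left of $m$ we have $-\infty\le Q_z\le P_z\le R$. Right of $m$ we have $-R\le P_z\le Q_z\le+\infty$. On both sides $\Lambda_z$ consists of the real numbers between $P_z$ and $Q_z$, so it is nonempty exactly where $P_z$ is finite.

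For $L>R$, let $Q_z^L$ be $Q_z$ truncated to $[-L,L]$. Put
$$W_z(s)=\int_m^sP_z,\qquad V_z^L(s)=\int_m^sQ_z^L .$$

**Lemma 6.** *(a) If $P_z(s)$ is finite, then $|P_z|\le R$ strictly between $s$ and $m$.*

*(b) Suppose $m\in J$, or $z=z_*$ and $\sup J=1$. If $P_z$ is finite on $J\setminus\{m\}$, then $W_z$ is a solution on $J$.*

*(c) $V_z^L$ is a supersolution on $(0,1)$.*

*For $z=z_*$, the functions in (b) and (c) satisfy (SC).*

*Proof.* Drop the index $z$, and let $s<s'<m$.

If $P(s)$ is finite, then $h_{s,m}(P(s),r)=a$. By (2) there is $\rho$ with
$$h_{s,s'}(P(s),\rho)=h_{s',m}(\rho,r)=a.$$
By (3), $-R\le\rho\le P(s')\le R$. This proves (a) left of $m$, and gives $h_{s,s'}(P(s),P(s'))\le a$. For $p>P(s)$, (2) gives
$$a<h_{s,m}(p,r)\le\max\{h_{s,s'}(p,P(s')),a\}.$$
Letting $p\downarrow P(s)$, we obtain $h_{s,s'}(P(s),P(s'))=a$.

Next, $h_{s,m}(Q^L(s),r)\ge a$. So there is $\rho$ with $h_{s,s'}(Q^L(s),\rho)=h_{s',m}(\rho,r)\ge a$. Then $\rho\ge Q(s')$, and hence $h_{s,s'}(Q^L(s),Q(s'))\ge a$. Since $h_{s,s'}(\cdot,-L)>a$ by (3), we get $h_{s,s'}(Q^L(s),Q^L(s'))\ge a$.

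The same statements hold right of $m$ by reflection. For $s<m<s'$, the two relations follow from (2) with $\rho=r$. Lemma 5 now gives (b), (c) and (SC). ∎

**Corollary 7.** *If $w$ is a subsolution on $(0,1)$, then $\sigma_\gamma=P_{z_*}$ is bounded and $w'\le\sigma_\gamma$ almost everywhere. Every primitive of $\sigma_\gamma$ is a solution satisfying (SC).*

*Proof.* Lemma 4 gives $w'\le P_{z_*}$ almost everywhere. Apply Lemma 6. ∎

**Lemma 8.** *Let $w$ be a subsolution and $v$ a Lipschitz supersolution on $J$. If $w-v$ has a maximum at $m\in J$, there is $z=(m,r)$ such that, almost everywhere in $J$,*
$$w'\le P_z,\ \ v'\ge Q_z\ \text{ left of }m,\qquad w'\ge P_z,\ \ v'\le Q_z\ \text{ right of }m. \tag{4}$$
*If $\sup J=1$ and $v$ satisfies (SC), then (4) holds with $z=z_*$.*

*Proof.* Maximize $w(s)-v(s')-k(s-s')^2-(s-m)^2$ on a small compact square centred at $(m,m)$. As usual, this gives $m_k,m_k'\to m$ and $r_k\in D^+w(m_k)$, $r_k'\in D^-v(m_k')$ with $r_k-r_k'\to0$. Since $|r_k|\le R$, we may assume $r_k\to r$.

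By Lemma 4 and continuity,
$$h_{s,m}(w'(s),r)\le a\le h_{s,m}(v'(s),r)$$
for almost every $s<m$ in $J$, and likewise right of $m$. This is (4). The last assertion is the endpoint case of Lemma 4. ∎

## 4. The critical value

Perron's method and stability under uniform convergence are standard inside the arcs [BCD]. They extend to vertices as follows.

Suppose a subsolution $u$ violates (SC) on every arc $\gamma$ ending at $x$, with test functions normalized by $\varphi_\gamma(1)=u(x)$. Near $s=1$, replace $u\circ\gamma$ by
$$\max\{u\circ\gamma,\ \varphi_\gamma+\delta-(1-s)^2\},$$
using one small $\delta>0$ for all these arcs. The result is a subsolution that is larger at $x$. For stability, pass to a subsequence along which the arc in (SC) at each vertex is fixed.

**Proposition 9.** *The value $c$ is finite, and a solution on $\Gamma$ exists if and only if $a=c$.*

*Proof.* We use the classical vanishing discount argument. Let $C$ bound $|H_\gamma(s,0)|$ and $|\min_pH_\gamma(s,p)|$. For $\lambda>0$, consider the subsolutions of $\lambda w+H=0$ with $\lambda w\ge-C$. They include the constant $-C/\lambda$, satisfy $\lambda w\le C$, and are Lipschitz uniformly in $\lambda$.

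By Perron's method their supremum $u_\lambda$ is a solution. Fix $x_0\in\Gamma$. Along a sequence $\lambda\to0$, the functions $-\lambda u_\lambda$ tend to a constant $b$, and $u_\lambda-u_\lambda(x_0)$ tends to a solution at level $b$.

Now let $v$ be any solution at a level $b$, and $w$ any subsolution at a level $a$. It suffices to show that $b\le a$. If $w-v$ is maximal inside an arc, the doubling argument of Lemma 8 gives $b\le H(m,r)\le a$.

If $w-v$ is maximal at a vertex, take the arc on which $v$ satisfies (SC). It contains a point $s$ with $w'(s)\ge v'(s)$. By Lemma 4,
$$b\le h_{s,1}(v'(s),+\infty)\le h_{s,1}(w'(s),+\infty)\le a.\qquad∎$$

From now on $a\ge c$, and $w_0$ is a fixed critical solution. It is a subsolution at level $a$. By Corollary 7, every closed walk has nonnegative action, and
$$(w_0\circ\gamma)'=\sigma_\gamma\ \text{ a.e., for every arc }\gamma\text{ of a null cycle.} \tag{5}$$

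## 5. Proof of Theorem 1

**Proposition 10.** *(a) Let $w,v\in C(\overline\Omega)$ be a subsolution and a Lipschitz supersolution in a nonempty open set $\Omega$. Suppose that the set $M$ of maximum points of $w-v$ on $\overline\Omega$ lies in $\Omega$. Then $M$ contains a source or a null cycle.*

*(b) Let $T$ be a source or a null cycle. On some open neighbourhood of $T$ there are a Lipschitz subsolution $w$ and a Lipschitz supersolution $v$ with $v=w$ on $T$ and $v>w$ off $T$.*

*Proof.* (a) Let $x\in M$. If $x=\gamma(m)$ with $0<m<1$, let $J$ be the component of $(0,1)\cap\gamma^{-1}(\Omega)$ containing $m$, and take $z$ from Lemma 8. If $x$ is a vertex, take the arc $\gamma$ given by (SC), the component $J$ with right endpoint $1$, and $z=z_*$.

In both cases (4) holds, so $P_z$ is finite almost everywhere in $J$. By the definition of $I(z)$, it follows that $P_z=Q_z$ almost everywhere in $J\cap I(z)$. On this interval $w-v$ is therefore nonincreasing left of $m$ and nondecreasing right of $m$. Being maximal at $m$, it is constant.

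Thus $\gamma(\overline J\cap I(z))\subset M$. An endpoint of $J$ in $(0,1)$ is mapped to $\partial\Omega$, so it cannot belong to $I(z)$. Hence $I(z)\subset\overline J$, and
$$\gamma(I(z))\subset M,\qquad w'=v'=P_z\ \text{ a.e. on }I(z).$$

Suppose that $M$ contains no source. In the first case $I(z)$ then contains $0$ or $1$, so $M$ contains a vertex. For every vertex $x\in M$, the chosen arc $\gamma_x$ has $I(z_*)=[0,1]$. It therefore lies in $M$, and its action is $w(x)-w(\gamma_x(0))$.

The map $x\mapsto\gamma_x(0)$ on the vertices in $M$ has a periodic orbit. The corresponding arcs form a null cycle in $M$.

(b) Let $T=\gamma(I(z))$ be a source. Consider an endpoint of $I(z)$, excluding the right endpoint when $z=z_*$. Every interval extending outward from it contains a set of positive measure on which $\Lambda_z$ has positive length. By Lemma 6(a), $|P_z|\le R$ on a neighbourhood of $I(z)$.

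On that neighbourhood take $w=W_z$ and $v=V_z^L$, with $L>R$. Then $(v-w)(s)$ is the area of
$$\{(\tau,p):\tau\text{ between }m\text{ and }s,\ p\in\Lambda_z(\tau),\ |p|\le L\}.$$
Since $|P_z|<L$, truncation does not collapse any nondegenerate interval $\Lambda_z(\tau)$. So this area vanishes exactly for $s\in I(z)$. By Lemma 6, $w$ is a subsolution, $v$ is a supersolution, and $v$ satisfies (SC) if $z=z_*$.

If $T$ is a null cycle, take $w=v=w_0$ on $T$. By (5) and Corollary 7, this function is a solution satisfying (SC) on each arc of the cycle.

It remains to extend the pair a short distance along the other arc ends at each vertex $x\in T$. There put
$$w=w_0-w_0(x)+w(x),\qquad v=w(x)+L\,d(x,\cdot).$$
Since $L>R$, these functions have the required properties. ∎

**Proof that 1 implies 2.** Suppose $K$ misses a source or null cycle $T$. Take $w,v$ from Proposition 10(b), and an open $\Omega\supset T$ whose closure lies in their domain and misses $K$. For small $\delta>0$ we have $w+\delta\le v$ on $\partial\Omega$, but not on $T$. So $K$ is not a comparison set.

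**Proof that 2 implies 1.** Suppose $\Omega,w,v$ violate comparison. For $L>R$ define
$$v_L(x)=\min_{y\in\overline\Omega}\{v(y)+L\,d(y,x)\}.$$
These Lipschitz functions increase to $v$ on $\overline\Omega$. We check that they are supersolutions at each $x\in\Omega$.

If $v_L(x)=v(x)$, every lower test function for $v_L$ at $x$ is one for $v$. Otherwise take a minimizer $y\ne x$, and orient the arc along which a shortest path from $y$ arrives at $x$. On that path, $v_L(x')\le v_L(x)-L\,d(x',x)$. So every lower test function at $x$ on this arc has slope at least $L$, where $H>a$. This covers vertices too.

Let $\theta=\max_{\overline\Omega}(w-v)>0$. The compact sets $\partial\Omega\cap\{w-v_L\ge\theta\}$ decrease to the empty set, so they are empty for large $L$. Since $\max(w-v_L)\ge\theta$, Proposition 10(a) gives a source or null cycle in $\Omega$. This contradicts 2.

The equivalence of 2 and 3 is the next lemma.

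**Lemma 11.** *An open set $U$ contains no source if and only if all the sets $N_\gamma(U)$ and $N_\gamma^*(U)$ are null.*

*Proof.* By definition, $N_\gamma^*(U)$ has positive area exactly when $\gamma(I(z_*))$ is a source contained in $U$.

Suppose $\gamma(I(z))\subset U$ is a source with $z\ne z_*$. The set $\{(s,p):p\in\Lambda_z(s)\}$ has positive area just left of $I(z)$ and just right of it. By (2), the product of these two pieces lies in $N_\gamma(U)$.

Conversely, suppose $N_\gamma(U)$ has positive measure. By a countable covering, there are $0<s_0<m<t_0<1$ and $L>R$ such that $\gamma([s_0,t_0])\subset U$ and $N_\gamma(U)$ has positive measure in $B_1\times B_2$, where
$$B_1=(s_0,m)\times(-L,L),\qquad B_2=(m,t_0)\times(-L,L).$$
For $(X,Y)$ in this part of $N_\gamma(U)$, (2) and (3) give a real $\rho\in\Lambda_X(m)\cap\Lambda_Y(m)$. So
$$P_X(m)\le\rho\le P_Y(m),\qquad Q_Y(m)\le\rho\le Q_X(m).$$

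We use the following fact. For measurable $f,g$ with values in $\overline{\mathbb R}$, consider the pairs $(X,Y)$ such that $f(X)\le\rho\le g(Y)$ for some real $\rho$. Up to a null set, they form a countable union of rectangles $\{f\le\theta\}\times\{g\ge\theta\}$ with $\theta$ real. Indeed, let $\theta$ range over the rationals and the real values that $f$ takes on sets of positive measure. The remaining pairs have $f(X)=g(Y)$ and form a null set by Fubini's theorem.

Applying this twice gives reals $\theta,\theta'$ and sets $E_i\subset B_i$ of positive measure such that
$$P_X(m)\le\theta\le P_Y(m),\qquad Q_Y(m)\le\theta'\le Q_X(m)\qquad(X\in E_1,\ Y\in E_2).$$
Put $z=(m,\theta)$ and $z'=(m,\theta')$. For $(s,p)\in E_1$, these inequalities say that $h_{s,m}(p,\theta)\le a\le h_{s,m}(p,\theta')$. Hence $Q^L_{z'}(s)\le p\le P_z(s)$. Likewise, $P_z(t)\le q\le Q^L_{z'}(t)$ for $(t,q)\in E_2$.

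Thus $P_z-Q^L_{z'}$ is positive on a subset of $(s_0,m)$ of positive measure, and negative on such a subset of $(m,t_0)$. By Lemma 6, we can choose $s_0<s_1<m<t_1<t_0$ such that $W_z$ is a subsolution near $[s_1,t_1]$, and $W_z-V^L_{z'}$ has positive derivative at $s_1$ and negative derivative at $t_1$.

The maximum of this difference over $[s_1,t_1]$ is attained only in the interior. Since $\gamma((s_1,t_1))$ contains no cycle, it contains a source by Proposition 10(a). ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

(a) The intersection of a chain in $\mathcal S_a$ is a Hausdorff limit of members of the chain, so it belongs to $\mathcal S_a$. By Zorn's lemma, every source contains a minimal member of $\mathcal S_a$. Thus $\mathcal A_a$ meets every source and null cycle, and Theorem 1 applies. For the second assertion take $\Omega=\Gamma\setminus\Gamma'$.

(b) The pair $w_0+1,w_0$ on $\Omega=\Gamma$ shows that the empty set is not a comparison set at level $c$. Hence $\mathcal A_c\ne\emptyset$.

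For $a>c$ there are no null cycles. Otherwise (5) would give $h_{s,1}(w_0'(s),+\infty)=a$ almost everywhere on an arc, whereas this value is at most $c$ by Lemma 4.

For a fixed arc, the sets $N_\gamma(\Gamma)$ at different levels are disjoint, and so are the sets $N_\gamma^*(\Gamma)$. Only countably many of them can have positive measure. By Lemma 11, only countably many levels have a source.

(c) We show that a source $T=\gamma(I(z))$, with $I(z)=[\alpha,\beta]$ and $\alpha<\beta$, contains a source at most two thirds as long.

Take the pair $w,v$ constructed in Proposition 10(b). For almost every $\tau$ in the middle third of $[\alpha,\beta]$, the set $\Lambda_z(\tau)$ is a single point $\rho=w'(\tau)=v'(\tau)$, and $H(\tau,\cdot)-a$ changes sign finitely often. Fix such a $\tau\ne m$.

For some $\delta>0$, the function $H(\tau,\cdot)-a$ is nonnegative or nonpositive throughout $[\rho,\rho+\delta]$. It is not identically zero there. Otherwise $G_\tau=a$ on $[\rho,\rho+\delta]^2$, and (2) would give $\rho+\delta\in\Lambda_z(\tau)$. Decreasing $\delta$, we may assume $H(\tau,\rho+\delta)\ne a$.

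- If $H(\tau,\rho+\delta)>a$, replace $v$ to the right of $\tau$ by its affine continuation of slope $\rho+\delta$. This is a supersolution near $T'=\gamma([\alpha,\tau])$.
- If $H(\tau,\rho+\delta)<a$, replace $w$ to the left of $\tau$ by its affine continuation of slope $\rho+\delta$. This is a subsolution near $T'=\gamma([\tau,\beta])$.

In either case, on a small neighbourhood of $T'$ the new pair satisfies $w\le v$, with equality exactly on $T'$. Since $T'$ contains no cycle, it contains a source by Proposition 10(a).

Iterating, every source meets $\mathcal E_a$. As $\mathcal E_a$ is closed, so does every member of $\mathcal S_a$. The minimal members of $\mathcal S_a$ are therefore exactly the singletons in $\mathcal E_a$. Finally, a closed set meeting every source must contain $\mathcal E_a$. Now apply Theorem 1. ∎

## 7. Computing the Aubry set

### 7.1. Proof of Theorem 3(a)

Put $H^\uparrow(s,p)=\min_{[p,+\infty]}H(s,\cdot)$ and $H^\downarrow(s,q)=\min_{[-\infty,q]}H(s,\cdot)$. Quasiconvexity gives
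$$G_s(p,q)=\max\{H^\uparrow(s,p),H^\downarrow(s,q)\},\qquad \max\{H^\uparrow,H^\downarrow\}=H,\qquad\min\{H^\uparrow,H^\downarrow\}=\mu.$$
In (1), each $p_i$ then occurs only in $\max\{H^\downarrow(\tau_{i-1},p_i),H^\uparrow(\tau_i,p_i)\}$. The minimum of this expression is $\mu(\tau_i)+o(1)$, uniformly in $i$. Therefore
$$h_{s,t}(p,q)=\max\Big\{H^\uparrow(s,p),\ \max_{[s,t]}\mu,\ H^\downarrow(t,q)\Big\}.\tag{6}$$
Since a subsolution exists, $\mu\le a$. Let $D$ be the closed set claimed to equal $\mathcal E_a$.

If an open set $U$ misses $D$, then over $U$ the equality $h_{s,t}(p,q)=a$ forces $H(s,p)=a$ or $H(t,q)=a$. So the sets in Lemma 11 are null.

Suppose instead that $U$ meets $D$. If $\mu(m)=a$ and $\gamma(m)\in U$, then (6) equals $a$ for $s\le m\le t$, $p<-R$ and $q>R$. This gives $N_\gamma(U)$, $N^*_\gamma(U)$ or $N^*_{\tilde\gamma}(U)$ positive measure. Otherwise $\{H^\uparrow=a\}$ or $\{H^\downarrow=a\}$ has positive area over an interval mapped into $U$. Taking $q>R$ or $p<-R$, respectively, shows that $N_\gamma(U)$ has positive measure. Lemma 11 now gives $\mathcal E_a=D$.

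By (6), $\sigma_\gamma(s)=\max\{p:H_\gamma(s,p)\le a\}$, so our action is that of [P]. Under strict quasiconvexity $\nu_\gamma=0$, and the cycle $(\gamma,\tilde\gamma)$ is null only if $\mu_\gamma\equiv a$. The other cycles are exactly the simple closed curves. Hence $\mathcal A_c=\mathcal A_\Gamma$. For $a>c$ there are no null cycles and $\mu_\gamma\le c<a$, so $\mathcal A_a=\emptyset$. ∎

### 7.2. Proof of Theorem 3(b)

Let $\pi_1<\dots<\pi_n$ be the local extremum points of $F$, and put $\pi_0=-\infty$, $\pi_{n+1}=+\infty$. Let $\eta>0$ be a lower bound for the differences between the values $F(\pi_1),\dots,F(\pi_n)$. If $G$ is the Godunov flux of $F$, monotonicity of $*$ and $G*G=G$ give
$$G(p,q)+\min_{[s,t]}\Phi\le h_{s,t}(p,q)\le G(p,q)+\max_{[s,t]}\Phi.\tag{7}$$

*Step 1: two exact formulas.* Suppose $p<\pi_j<q$, $G(p,q)=F(\pi_j)$, and $F(p),F(q)\ge F(\pi_j)+\operatorname{osc}_{[s,t]}\Phi$. Let $m$ maximize $\Phi$ on $[s,t]$. By (2),
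$$h_{s,t}(p,q)\ge\min\{h_{s,m}(p,p),\,G_m(p,q),\,h_{m,t}(q,q)\}.$$
Together with (7), this gives
$$h_{s,t}(p,q)=F(\pi_j)+\max_{[s,t]}\Phi.\tag{8}$$
Dually, if $p>\pi_j>q$, $G(p,q)=F(\pi_j)$, and $F(p),F(q)\le F(\pi_j)-\operatorname{osc}_{[s,t]}\Phi$, then
$$h_{s,t}(p,q)=F(\pi_j)+\min_{[s,t]}\Phi.\tag{9}$$

At a point of type (A) or (B), these formulas give $h=a$ for all $s<m<t$ close to $m$ and all $p,q$ in suitable intervals on opposite sides of $\pi_j$. For type (C), use (8) with $(t,q)=(1,+\infty)$. By Lemma 11, all these points lie in $\mathcal E_a$.

*Step 2: reduction to (8) and (9).* Suppose $\operatorname{osc}_{[s,t]}\Phi<\eta$, $h_{s,t}(p,q)=a$, and $H(s,p)\ne a\ne H(t,q)$. Let $p'$ lie in the component of $\{H(s,\cdot)\ne a\}\subset\overline{\mathbb R}$ that contains $p$. Then $G_s(p,p')$ and $G_s(p',p)$ lie strictly on the same side of $a$.

By (2), $h_{s,t}(p',q)$ lies between $G_s(p',p)$ and $a$, while $a$ lies between $G_s(p,p')$ and $h_{s,t}(p',q)$. Hence $h_{s,t}(p',q)=a$. We can move $q$ in the same way. Each such component contains some $\pi_i$, so we may assume $p,q\in\{\pi_0,\dots,\pi_{n+1}\}$.

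Now $G(p,q)=F(\pi_j)$, where either $\pi_j$ is a local minimum point and $p\le\pi_j\le q$, or it is a local maximum point and $p\ge\pi_j\ge q$.

In the first case, Step 1 applies to the pair $(\min\{p,\pi_{j-1}\},\max\{q,\pi_{j+1}\})$. Monotonicity of $h$ and (7) then give (8) for $(p,q)$. The second case gives (9) in the same way.

*Step 3: locating the extrema.* Let $U$ be an open set so small that $\operatorname{osc}_{[s,t]}\Phi<\eta$ whenever $\gamma([s,t])\subset U$. The set $\{H=a\}$ is null, since its sections are finite.

Suppose $N_\gamma(U)$ has positive measure. By Step 2, for some fixed $j$ the right side of (8) or of (9) equals $a$ on a set of pairs $(s,t)$ of positive measure. By Fubini's theorem along the lines $s+t=\text{const}$, two such pairs satisfy $s<s'<t'<t$. The corresponding extremum of $\Phi$ on $[s',t']$ is also one on $[s,t]$. This gives a point of type (A) or (B) in $U$.

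Suppose $N^*_\gamma(U)$ has positive area. Step 2 with $(t,q)=(1,+\infty)$ gives a local minimum point $\pi_j$ with $F(\pi_j)=\min_{[\pi_j,\infty)}F$, and $s<s'$ with
$$\max_{[s,1]}\Phi=\max_{[s',1]}\Phi=a-F(\pi_j).$$
This gives a point of type (A) or (C) in $U$. Lemma 11 completes the proof. ∎

### 7.3. The classical Aubry set is not enough

Take a single arc, parametrized for convenience by $[-1,1]$, and
$$H(s,p)=F(p)+2|s|,\qquad F(p)=\min\{|p+2|-2,\ |p-1|-1\}.$$
Then $F(p)=-|p|$ on $[-2,1]$, and $F(p)=-p-4$ for $p\le-2$. Define $u_1(-1)=u_2(-1)=0$ and
$$u_1'=-2|s|,\qquad u_2'=\begin{cases}2|s|,&-\tfrac12<s<0,\\ 2s-4,&\tfrac12<s<1,\\ -2|s|,&\text{otherwise.}\end{cases}$$

Both are solutions at level $0$. Away from $\pm\frac12$ they are classical solutions. At the convex corner of $u_2$ we have $H(-\frac12,\cdot)\ge0$ on $[-1,1]$. At its concave corner we have $H(\frac12,\cdot)\le0$ on $[-3,-1]$. Condition (SC) holds because $H(\pm1,\cdot)\ge0$. Thus $c=0$.

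The subsolution $-2s$ is strict on $(-1,1)$, and $\min_pH=0$ only at $\pm1$. So the classical definition gives the Aubry set $\{-1,1\}$. However, $u_1=u_2$ at $\pm1$, while $u_2(0)-u_1(0)=\frac12$. Theorem 3(b) gives $\mathcal A_c=\{-1,0,1\}$, where $0$ is of type (B).

The exceptional levels in Theorem 2(b) also occur. For $H=F(p)$ we have $c=-2$. At level $0$, both $0$ and $\min\{2(1+s),4(1-s)\}$ solve the equation on $(-1,1)$ with zero boundary values.

## 8. A max–min Hopf–Lax formula

For vertices $y,x$, let $S(y,x)$ be the least action of a walk from $y$ to $x$, allowing the empty walk. The minimum exists because closed walks have nonnegative action. For a vertex $x$, extend $S(\cdot,x)$ to the arcs by
$$S(\gamma(s),x)=\min\Big\{\int_s^1\sigma_\gamma+S(\gamma(1),x),\ \int_{1-s}^1\sigma_{\tilde\gamma}+S(\gamma(0),x)\Big\}.$$
By the triangle inequality, this extension is continuous on $\Gamma$.

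**Theorem 12.** *Assume (H). Let $a\ge c$, let $K\neq\emptyset$ be closed, and let $g\in C(K)$. There is a largest subsolution $u$ on $\Gamma$ with $u\le g$ on $K$, and it is a solution off $K$. At a vertex $x$,*
$$u(x)=\min_{y\in K}\{g(y)+S(y,x)\}.\tag{10}$$
*For $0<m<1$,*
$$u(\gamma(m))=\max_{-\sigma_{\tilde\gamma}(1-m)\le r\le\sigma_\gamma(m)}\ \ \min_{s\in K_\gamma}\Big\{g_\gamma(s)+\int_s^mP_{(m,r)}\Big\}.\tag{11}$$
*Here $K_\gamma=\gamma^{-1}(K)\cup\{0,1\}$. The function $g_\gamma$ equals $g\circ\gamma$ on $K_\gamma\cap(0,1)$ and is given by (10) at $0$ and $1$.*

*If $K$ is a comparison set and $g$ is the restriction of a subsolution on $\Gamma$, then $u$ is the only continuous function that equals $g$ on $K$ and is a solution off $K$. In particular, (10) and (11) recover every critical solution from its values on $\mathcal A_c$.*

*Proof.* The subsolutions that are at most $g$ on $K$ form a nonempty equi-Lipschitz family, bounded above. Their supremum $u$ is a subsolution, and it is a solution off $K$ by Perron's method. The uniqueness statements follow from comparison.

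Corollary 7 gives $u(x)\le u(y)+S(y,x)$, hence "$\le$" in (10). On each arc, $-S(\cdot,x)$ is a maximum of two solutions, so it is a subsolution on $\Gamma$. Adding the right side of (10) to it gives a member of the family. Since $S(x,x)=0$, this proves "$\ge$".

Let $r$ be in the range in (11), and put $z=(m,r)$. Then $h_{m,1}(r,+\infty)\le a$, so (2) and (3) show that $P_z$ is finite on $(m,1)$. By reflection it is finite on $(0,m)$. By Lemma 6,
$$W=W_z+\min_{K_\gamma}(g_\gamma-W_z)$$
is a subsolution on the arc, with $W\le g_\gamma$ on $K_\gamma$. Replacing $u\circ\gamma$ by $\max\{u\circ\gamma,W\}$ leaves the vertex values unchanged and gives a member of the family. Hence $u(\gamma(m))\ge W(m)$, which is "$\ge$" in (11).

Conversely, let $r$ be a limit of derivatives $(u\circ\gamma)'(m_k)$ with $m_k\to m$. By Lemma 4 and the continuity of $h$, this $r$ lies in the stated range. For the same reason, $(u\circ\gamma)'\le P_z$ almost everywhere left of $m$, and $(u\circ\gamma)'\ge P_z$ almost everywhere right of $m$. Integrating gives
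$$u(\gamma(m))\le g_\gamma(s)+\int_s^mP_z\qquad\text{for all }s\in K_\gamma.\qquad∎$$

For quasiconvex Hamiltonians, (6) shows that $P_{(m,r)}$ does not depend on $r$ in the range in (11). The outer maximum then disappears, and we recover the Hopf–Lax formula of [SS, P].
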